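\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Exactness of the high-rate distinguisher formula]{Exactness of the high-rate distinguisher formula for alternant and Goppa codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-rate distinguisher for the McEliece cryptosystem rests on an experimental formula for the dimension of the square of the dual of an alternant or Goppa code. The formula is known to be an upper bound. We prove that it is exact in two settings. For random alternant codes over a fixed field, it holds with the same limiting probability as the maximal rank property of a uniform random matrix. For Goppa codes of full length $n=q^m$, it holds for almost all irreducible Goppa polynomials, in every degree up to a factor $O(\log n)$ from the distinguishing threshold. The two proofs are independent of each other.
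\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power, let $Q=q^m$, and let $\Tr:\F_Q\to\F_q$ be the trace. Take distinct $x_1,\dots,x_n\in\F_Q$ and nonzero $y_1,\dots,y_n\in\F_Q$. By Delsarte's theorem \cite{D}, the dual of the alternant code of degree $r$ with support $(x_i)$ and multiplier $(y_i)$ is
$$
C=\{(\Tr(y_if(x_i)))_{1\le i\le n}\ |\ f\in\F_Q[X],\ \deg f<r\}.
$$
The alternant code is a Goppa code if $y_i=1/\Gamma(x_i)$ for a polynomial $\Gamma\in\F_Q[X]$ of degree $r$. Write $C^2$ for the span of the componentwise products of two words of $C$. Our subject is the formula
\begin{equation}
\label{formula}
\dim C^2=\min\{n,D\},
\end{equation}
predicted for generic codes by Faug\`ere, Gauthier-Uma\~na, Otmani, Perret and Tillich \cite{FGOPT}. For alternant codes $D$ is
$$
D_A=\binom{mr+1}{2}-\frac m2(r-1)\Big((2e_A+1)r-2\,\frac{q^{e_A+1}-1}{q-1}\Big),
$$
where $e_A=\lfloor\log_q(r-1)\rfloor$. For Goppa codes it is
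$$
D_G=\binom{mr+1}{2}-\frac m2\cdot
\begin{cases}
(r-1)(r-2)&\text{if } r<q-1,\\
r\big((2e_G+1)r-2(q-1)q^{e_G-1}-1\big)&\text{if } r\ge q-1,
\end{cases}
$$
where $e_G$ is the least positive integer with $r\le (q-1)^2q^{e_G-1}$.

The formula was found by experiment, as the dimension of the solution space of a linear system. Its translation into squares of codes is due to M\'arquez-Corbella and Pellikaan \cite{MP}. For a random code of dimension $mr$ the role of $D$ is played by $\binom{mr+1}{2}$, as Cascudo, Cramer, Mirandola and Z\'emor proved \cite{CCMZ}. The difference distinguishes alternant and Goppa codes of high rate from random codes in polynomial time. This applies in particular to the public keys of the signature scheme of \cite{CFS}.

The closest earlier work is that of Mora and Tillich \cite{MT}. They proved that $\dim C^2\le D_A$ for alternant codes and $\dim C^2\le D_G$ for Goppa codes, and so that the distinguisher succeeds where predicted. The opposite inequality says that the known quadratic relations are the only ones, apart from those forced by the length. To our knowledge its only support so far is experimental. Yet the formula serves to delimit the distinguishable codes \cite[Def.\,10]{CMT}, and it is taken as a heuristic in key recovery \cite[Heuristic 1]{L}.

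We first settle the alternant case in Theorem \ref{thmalt}. For fixed $q$ and $m\to\infty$, with random support and multiplier, $\dim C^2$ is asymptotically distributed as the rank of a uniform $D_A\times n$ matrix. Hence (\ref{formula}) holds with probability tending to $1$ if and only if $|n-D_A|\to\infty$. As in \cite{CCMZ}, we count quadratic forms that vanish on all columns. Our forms have only limited independence from column to column. We deal with this through elementary symmetric polynomials, an idea of Gopalan and Yehudayoff \cite{GY}, using an inequality of Tao \cite{T}.

A Goppa code has too little randomness for such a count. There we interpolate on points whose coordinates are conjugates of a root of $\Gamma$, until the problem is reduced to a computation of pole orders. This gives our main result: if $n=q^m$ and $3\le r\le q^{m/2-c}m^{-3/2}$, where $c$ is an absolute constant, then (\ref{formula}) holds for all but a fraction $9r/q^m$ of the monic irreducible polynomials $\Gamma$ of degree $r$ (Theorem \ref{thmgop}). Binary codes are included.

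The number $D_G$ exceeds $q^m$ before $r$ reaches a constant multiple of $q^{m/2}m^{-1/2}$. So the bound on $r$ is within a factor $O(m)$ of the distinguishing threshold. We do not settle the remaining degrees, nor Goppa codes with smaller support. We have not optimized $c$, and our value is too large to cover parameters used in practice.

\section{Equality with a probabilistic argument}

In this section $q$ is fixed, $m$ is large, $3\le r\le q^{m/2-2}$ and $D:=D_A$. Implied constants depend only on $q$. The symbol $o(\cdot)$ refers to $m\to\infty$ and is uniform in $r$ and $n$.

The \emph{rank} of a quadratic form $\varphi$ on the $\F_q$-space $\F_Q$ will mean the rank of its polar bilinear form. Let $p(\varphi)$ be the proportion of $y\in\F_Q^*$ with $\varphi(y)=0$, and let $\psi$ be a nontrivial additive character of $\F_q$. We use three standard facts \cite[Ch.\,6]{LN}.
\begin{enumerate}
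\item[(Q1)] We have $p(\varphi)\ge 1/(2q^2)$, by Warning's bound. If $\varphi\neq0$ then $p(\varphi)\le 3/4$.
\item[(Q2)] If $\varphi$ has rank $\rho$ then $|\sum_{y}\psi(\varphi(y))|\le Qq^{-\rho/2}$. Hence $|q\,p(\varphi)-1|\le 2q^{1-\rho/2}$.
\item[(Q3)] At most $q^{m(2\rho+1)}$ forms have rank $\le\rho$. Indeed, at most $q^{2m\rho}$ bilinear forms have rank $\le \rho$, and each is the polar form of at most $q^m$ quadratic forms.
\end{enumerate}

For a real vector $v$ with $N$ entries, let $s_j(v)$ be the mean of the products of $j$ entries in distinct positions. If $v\ge0$, Maclaurin's inequality gives $s_j(v)\le s_1(v)^j$. For arbitrary $v$, the main theorem of \cite{T} gives an absolute constant $c_0$ such that
\begin{equation}
\label{tao}
|s_j(v)|^{1/j}\le c_0\,(j/k)^{1/2}\max\{|s_k(v)|^{1/k},\,|s_{k+1}(v)|^{1/(k+1)}\}
\end{equation}
whenever $1\le k<j\le N$.

\begin{dfn}
For $0\le l\le m/2$, let $P_l\subset\F_Q[X]$ be the span of the monomials $X^{a+bq^l}$ with $0\le a,b<r$. Its dimension is
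$$
d_l=\min\{r^2,\ (r-1)(q^l+1)+1\}.
$$
Let $\QQ$ be the $\F_q$-space of functions on $\F_Q\times\F_Q$ of the form
$$
F(x,y)=\sum_{0\le l\le m/2}\Tr\big(f_l(x)\,y^{1+q^l}\big),\qquad f_l\in P_l.
$$
Write $F_x$ for the quadratic form $y\mapsto F(x,y)$. Set $\mu:=\sqrt Q/r$.
\end{dfn}

The decomposition according to $l$ is the one used in \cite{MT}. Note that the elements of every $P_l$ have degree less than $Q/\mu$.

\begin{lemma}
\label{lemspace}
The code $C^2$ is the image of $\QQ$ under evaluation at the points $(x_i,y_i)$, and $\dim\QQ=D$. To each $F\in\QQ$ correspond polynomials $h_l\in P_l$ such that $F_x=0$ iff $h_l(x)=0$ for all $l$. For each $x$, every quadratic form occurs as $F_x$.
\end{lemma}

\begin{proof}
The products $\Tr(cs)\Tr(c't)$ span the $\F_q$-bilinear forms in $(s,t)\in\F_Q^2$, and so do the forms $\Tr(cst^{q^l})$ with $0\le l<m$. Substitute $s=yx^a$ and $t=yx^b$. The trace is invariant under Frobenius, so $l$ and $m-l$ give the same functions. This proves the first assertion. Substituting $s=t=y$ proves the last.

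Set $h_l:=f_l$ for $l<m/2$. If $m$ is even and $f_{m/2}=\sum c_{ab}X^{a+b\sqrt Q}$, set
$$
h_{m/2}:=\sum\big(c_{ab}+c_{ba}^{\sqrt Q}\big)X^{a+b\sqrt Q}.
$$
The functions $y^{q^i+q^j}$ with $0\le i\le j<m$ are distinct characters of $\F_Q^*$, and their coefficients in $F_x$ are the conjugates of the $h_l(x)$. This gives the criterion for $F_x=0$. Since $\deg h_l<Q$, it follows that $F$ and $(h_l)$ determine each other. The coefficients of $h_{m/2}$ form an arbitrary Hermitian matrix. So $\dim\QQ$ is $m\sum_{l<m/2}d_l$, plus $mr^2/2$ if $m$ is even. This equals
$$
\binom{mr+1}{2}-\frac m2(r-1)(r-2)-m\sum_{l=1}^{e_A}(r-1)(r-q^l)=D.\qedhere
$$
\end{proof}

The sum of the $d_l$ shows that
\begin{equation}
\label{sizeD}
D\asymp mr^2\log\mu\qquad\text{and}\qquad m^2\ll D\ll m^2r^2 .
\end{equation}
In the next two lemmas we assume $D\le 4Q$. Then $\mu^2\gg m$, so $\mu\to\infty$.

\begin{dfn}
Set $e:=e_A$ and $k:=\lfloor d_e/2\rfloor-1$. Since $\max\{5,r^2/q\}\le d_e\le r^2$, we have $k\ge1$ and $k\asymp r^2$. Set
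$$
\delta:=\frac{k\log Q}{16D}\asymp\frac1{\log\mu}.
$$
For $F\in\QQ$ define vectors $p$ and $b$, indexed by $x\in\F_Q$, by $p_x:=p(F_x)$ and $b_x:=qp_x-1$. Call $F$ \emph{biased} if $s_1(b)\ge\delta$.
\end{dfn}

\begin{lemma}
\label{lembiased}
The number of biased $F\in\QQ$ is at most $q^{o(D)}$.
\end{lemma}

\begin{proof}
Let $F$ be biased and set $B:=\{x\,|\,b_x\ge\delta/2\}$. Since $b_x\le q$, we have $|B|\ge\delta Q/(2q)\ge 2Q/\mu$. So a nonzero element of $P_l$ vanishes on at most half of $B$. By (Q2), the forms $F_x$ with $x\in B$ have rank at most $\rho:=2\log_q(4q/\delta)$, which is $O(\log\log\mu)$.

Draw points of $B$ independently and uniformly. Let $d$ be the dimension of the subspace of $P_l$ vanishing at the points drawn so far. While $d>0$, each draw lowers $d$ with probability at least $1/2$. So each draw multiplies the expectation of $2^d\mathbf 1_{d>0}$ by at most $3/4$. After $N$ draws, $d>0$ with probability at most $2^{r^2}(3/4)^N$. This is less than $1/m$ for some $N=O(r^2+\log m)$ that does not depend on $F$.

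Hence $B$ contains an $N$-tuple on which no nonzero element of any $P_l$ vanishes. By Lemma \ref{lemspace}, this tuple and the forms $F_x$ at its points determine $F$. By (Q3) there are at most $q^{m(2\rho+2)N}$ possibilities. The exponent is $O(m(r^2+\log m)\log\log\mu)$, which is $o(D)$ by (\ref{sizeD}).
\end{proof}

\begin{lemma}
\label{lemunbiased}
Let $t\le\min\{D,Q\}$ and $x_0\in\F_Q$. Let $F\in\QQ$ be uniform and let $\chi\in\{0,1\}$ be a function of $F_{x_0}$. Then, uniformly in $t$, $x_0$ and $\chi$,
$$
\E\big[\chi\,\mathbf 1_{F\ \mathrm{unbiased}}\ q^ts_t(p)\big]\le\E\big[\chi\,(1+t\,b_{x_0}/Q)\big]+o(1).
$$
The expectation on the right is at most $q\,\E\chi$, and it equals $1$ if $\chi=1$.
\end{lemma}

\begin{proof}
Expanding the products of the numbers $qp_x=1+b_x$ gives
$$
q^ts_t(p)=\sum_{j}\binom tj s_j(b).
$$
Let $R$ be the sum of the terms with $j\le k$.

\noindent\emph{Step 1. Moments.}

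Choose the $f_l$ uniformly, and condition on those with $l\ne e$. The space $P_e$ consists of all polynomials of degree less than $d_e$. So any $d_e$ of the values $f_e(x)$ are independent and uniform, and $F_x$ is a function of $f_e(x)$.

Now $b_x$ is the mean over $y\ne0$ of the variables $q\mathbf 1_{F(x,y)=0}-1$, which have mean $0$ and variance $q-1$. The variables for $y$ and $y'$ are independent unless $(y'/y)^{1+q^e}\in\F_q$. For given $y$ this excludes at most $qr$ values $y'$. Therefore
$$
\E b_x=0\qquad\text{and}\qquad \E b_x^2\le v:=q^2r/(Q-1)=O(Q^{-1/2}).
$$
Since $2(k+1)\le d_e$, the products $\prod_{x\in S}b_x$ with $|S|\le k+1$ are mutually orthogonal. They are orthogonal to $\chi$ unless $S\subset\{x_0\}$. Averaging over the conditioning, we get $\E[\chi R]=\E[\chi(1+tb_{x_0}/Q)]$ and
$$
\E\, s_j(b)^2\le v^j\Big/\binom Qj\le (vj/Q)^j\qquad(1\le j\le k+1).
$$
As $t\le Q$ and $t/k=O(m^2)$, we also get $\E R^2\le\sum_j\binom tjv^j\le\exp(tv)\le\exp(k)$.

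\noindent\emph{Step 2. The terms with $j>k$.}

Let $\mathcal E$ be the event that $|s_j(b)|^{1/j}>k/(DQ^{1/16})$ for $j=k$ or $j=k+1$. Markov's inequality gives
$$
\Pr(\mathcal E)\le\sum_{j=k}^{k+1}\Big(\frac{vjD^2Q^{1/8}}{Qk^2}\Big)^j\le Q^{-k/4},
$$
because $D\le4Q$ and $D/k=O(m^2)$ make the fraction $O(m^2Q^{-3/8})$. Outside $\mathcal E$, the inequality (\ref{tao}) and $\binom tj\le(3D/j)^j$ give
$$
\binom tj|s_j(b)|\le(3c_0Q^{-1/16})^j\qquad(j>k).
$$
So $q^ts_t(p)=R+o(1)$ outside $\mathcal E$.

\noindent\emph{Step 3. Conclusion.}

If $F$ is unbiased, Maclaurin's inequality gives $q^ts_t(p)\le(1+\delta)^t\le Q^{k/16}$. Since $s_t(p)\ge0$ for every $F$, the left side of the lemma is at most
$$
\E[\chi R]+\E[|R|\mathbf 1_{\mathcal E}]+Q^{k/16}\Pr(\mathcal E)+o(1).
$$
The second term is at most $\exp(k/2)Q^{-k/8}$ by Cauchy--Schwarz, and the third is at most $Q^{-3k/16}$. Both are $o(1)$. The last sentence of the lemma follows from $b_{x_0}\le q-1$ and $\E b_{x_0}=0$.
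\end{proof}

\begin{thm}
\label{thmalt}
Fix $q$, and let $3\le r\le q^{m/2-2}$ and $1\le n\le q^m$. Choose the support and the multiplier independently and uniformly. Then the total variation distance between $\dim C^2$ and the rank of a uniform $D_A\times n$ matrix over $\F_q$ tends to $0$ as $m\to\infty$, uniformly in $r$ and $n$. In particular
$$
\Pr\big(\dim C^2=\min\{n,D_A\}\big)=\prod_{i>|n-D_A|}(1-q^{-i})+o(1).
$$
\end{thm}

\begin{proof}
Assume first that $D\le4Q$. Let $\QQ_t$ be the space of $F\in\QQ$ that vanish at $(x_i,y_i)$ for $i\le t$. Then $\dim C^2=D-\dim\QQ_n$, and a given $F$ lies in $\QQ_t$ with probability $s_t(p)$. If $F\ne0$, Lemma \ref{lemspace} and (Q1) give $s_1(p)\le 3/4+1/\mu\le 4/5$. So the expected number of nonzero biased elements of $\QQ_t$ is at most
\begin{equation}
\label{biasedsurv}
q^{o(D)}(4/5)^t
\end{equation}
by Lemma \ref{lembiased}. For $t\le\min\{n,D\}$, Lemma \ref{lemunbiased} now gives
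$$
q^{t-D}\,\E|\QQ_t|\le q^{t-D}+q^{t-D+o(D)}(4/5)^t+1+o(1).
$$
The middle term is $o(1)$, because $t$ or $D-t$ is at least $D/2$. The variable $q^{t-D}|\QQ_t|$ is a positive integer. Therefore
\begin{equation}
\label{indep}
\Pr(\dim\QQ_t\neq D-t)\le q^{t-D}+o(1).
\end{equation}

Fix $w\ge1$. If $n\le D-w$, then both ranks in the theorem equal $n$ with probability at least $1-q^{-w}-o(1)$. Otherwise set $t:=D-w$ and $n':=\min\{n,D+w\}$. We claim that, with probability $1-o(1)$, the form $F_{x_i}$ has rank greater than $\sqrt m$ for every nonzero $F\in\QQ_t$ and every $t<i\le n'$.

Biased $F$ are excluded by (\ref{biasedsurv}). For the others, condition on $x_i=x_0$. Then $F\in\QQ_t$ with probability $s_t(p')$, where $p'$ is $p$ without its entry at $x_0$. By (Q1),
$$
s_t(p)=\Big(1-\frac tQ\Big)s_t(p')+\frac tQ\,p_{x_0}s_{t-1}(p')\ge \frac{s_t(p')}{2q^2}.
$$
Let $\chi$ indicate that $F_{x_0}$ has rank at most $\sqrt m$. For uniform $F$ the form $F_{x_0}$ is uniform, so $\E\chi=o(1)$ by (Q3). By Lemma \ref{lemunbiased}, the expected number of unbiased $F\in\QQ_t$ with $\chi=1$ is at most $2q^{w+2}(q\,\E\chi+o(1))=o(1)$. This proves the claim.

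Condition on the support and on $y_1,\dots,y_t$, and suppose that $\dim\QQ_t=w$ and the claimed property holds. The functionals $F\mapsto F(x_i,y_i)$ on $\QQ_t$, for $t<i\le n'$, are then independent random variables. Their nontrivial Fourier coefficients are $o(1)$ by (Q2), so they are within $o(1)$ of uniform. By (\ref{indep}), the rank of the first $n'$ evaluations is thus within $q^{-w}+o(1)$, in total variation, of $t$ plus the rank of a uniform $w\times(n'-t)$ matrix. The same is true of the rank of a uniform $D\times n'$ matrix. If $n>n'$, the small matrix has $2w$ columns and has rank $w$ with probability at least $1-q^{-w}$; the rank $D$ is then reached, and further columns change nothing.

In all cases the distance in the theorem is at most $4q^{-w}+o(1)$. Since $w$ is arbitrary, the theorem holds if $D\le4Q$.

Finally assume $D>4Q$. Let $r'\ge3$ be the least degree with $D_A(r')>2Q$. Then $4\le r'\le r$. Passing from $r'-1$ to $r'$ at most doubles each $d_l$, so $D_A(r')\le4Q$. Hence the square for the degree $r'$ is all of $\F_q^n$ with probability $1-o(1)$, and it is contained in $C^2$. A uniform $D\times n$ matrix also has rank $n$ with probability $1-o(1)$.
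\end{proof}

\begin{rem}
If $D_A-n\to\infty$, then $C^2=\F_q^n$ with probability tending to $1$. So for random alternant codes the square distinguisher stops working where \cite{FGOPT} predicts. The last paragraph of the proof gives the same conclusion for all $r>q^{m/2-2}$.
\end{rem}

\section{Equality with an algebraic argument (Main Theorem)}

In this section $q$ is arbitrary, the support is all of $\F_Q$, and
\begin{equation}
\label{range}
3\le r\le q^{m/2-400}m^{-3/2}.
\end{equation}
Let $L$ be the largest integer with $mq^{2L+29}\le Q$. From (\ref{range}) we get
\begin{equation}
\label{numer}
m>800,\qquad \lfloor L/2\rfloor\ge m/6,\qquad mr<q^{L-113}.
\end{equation}

Let $K$ be an algebraic closure of $\F_Q$. Let $\Gamma$ be monic irreducible of degree $r$ and let $\alpha\in K$ be a root. Whenever we count exceptional $\alpha$, we count among the elements of degree $r$ over $\F_Q$.

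An \emph{index} is an element of $\Z/mr\Z$, and its \emph{residue} is its class modulo $m$. For an index $i$ set $\alpha_i:=\alpha^{q^i}$. Distinct indices with the same residue give distinct $\alpha_i$. We view words as functions of $x\in\F_Q$, and from now on write
$$
x_i:=x^{q^i}\qquad\text{and}\qquad u_i:=1/(x_i-\alpha_i).
$$
Thus $x_i$ depends only on the residue of $i$, and $u_i^q=u_{i+1}$. The space $C\otimes K$ is spanned by the Frobenius powers of the functions $f/\Gamma$ with $\deg f<r$. By partial fractions it is spanned by the $u_i$. So $\dim C^2$ is the dimension of the $K$-span of the products $u_au_b$. The \emph{spread} of the pair $\{a,b\}$ is the cyclic distance between the residues of $a$ and $b$.

\begin{dfn}
An \emph{arc} is a set of at most $m$ consecutive indices. Take variables $z_k$ for $k\in\Z/m\Z$; for an index $i$, let $z_i$ be the variable of its residue. For $O\subset\Z/m\Z$, let $\PP(O)$ be the space of polynomials in the $z_k$, $k\in O$, of degree less than $q$ in each variable. For an arc $J$ set
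$$
X(J):=\{z\in K^{\Z/m\Z}\ |\ z_i=\alpha_i\ \text{for all}\ i\in J\}.
$$
For $z\in K^{\Z/m\Z}$ consider the function
$$
\phi_z:=\prod_{k=0}^{m-1}(x_k-z_k)^{q-1}=\sum_{0\le d_k<q}z_0^{d_0}\cdots z_{m-1}^{d_{m-1}}\ x^{Q-1-\sum d_kq^k}.
$$
The powers $1,x,\dots,x^{Q-1}$ are a basis of the functions $\F_Q\to K$. So for each $P\in\PP(\Z/m\Z)$ there is a unique linear functional $\lambda_P$ on these functions with $\lambda_P(\phi_z)=P(z)$ for all $z$. If some variable is absent from $P$, then $\lambda_P(1)=0$.
\end{dfn}

\begin{lemma}
\label{lemarc}
Let $J=[a,a+m-w)$ with $0\le w<m$, and set $u:=u_{a-w}$. Assume $\lambda_P(1)=0$. Then $P$ vanishes on $X(J)$ iff $\lambda_P(u^k)=0$ for $1\le k\le q^w$.
\end{lemma}

\begin{proof}
Set $b:=a+m-w$. Since $(x_i-\alpha_i)^{q-1}=u_i/u_{i+1}$, the factors of $\phi_z$ indexed by $J$ have product $u_a/u_b$ when $z\in X(J)$. As $z$ varies in $X(J)$, the product of the other factors spans the polynomials in $x_b$ of degree less than $q^w$. Now $u=1/(x_b-\alpha_{b-m})$ and $u_a=u^{q^w}$. So these $\phi_z$ span the functions $g(x_b)u^{q^w}$ with $\deg g\le q^w$ and $g(\alpha_b)=0$. Since $\alpha_b\ne\alpha_{b-m}$, together with $1$ they span $\langle1,u,\dots,u^{q^w}\rangle$.
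\end{proof}

\begin{dfn}
A \emph{configuration} is a triple $(\Sigma,O,\ell)$, where $\Sigma$ is a nonempty set of indices with distinct residues, $O\subset\Z/m\Z$ and $1\le\ell\le m$. Let $W$ be the set of elements of $O$ that are not residues of $\Sigma$. Let $\Theta$ be the set of indices at cyclic distance greater than $3m$ from $\Sigma$ in $\Z/mr\Z$. An arc is \emph{remote} if it has length $\ell$ and lies in $\Theta$.

Call $\alpha$ \emph{good} for the configuration if every element of $\PP(W)$ arises, by setting $z_i=\alpha_i$ for $i\in\Sigma$, from an element of $\PP(O)$ that vanishes on $X(J)$ for all remote arcs $J$.
\end{dfn}

\begin{lemma}
\label{lemgood}
Let $(\Sigma,O,\ell)$ be a configuration such that either
\begin{enumerate}
\item[(i)] $|\Sigma|=m$, $\ell=L$ and $|O|\ge m-113$; or
\item[(ii)] $\Sigma$ is an arc of length $\ell=m-w$ with $0\le w\le L+1$, and $|O|\ge m-25$.
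\end{enumerate}
Then at most $Q^{r-2}$ elements $\alpha$ are not good for it.
\end{lemma}

\begin{proof}
If $\Theta$ is empty, every $\alpha$ is good. So assume it is not.

\noindent\emph{Step 1. Reduction to independent variables.}

Let $J$ be $\Sigma$ or a remote arc. The \emph{rows} of $J$ are the functionals on $\PP(O)$ that set $z_i=\alpha_i$ for $i\in J$ and then extract the coefficient of one monomial in the remaining variables. We write them as vectors indexed by the monomials of $\PP(O)$. A remote arc has at most $q^{m-\ell}$ rows. The element $\alpha$ is good iff the $q^{|W|}$ rows of $\Sigma$ are linearly independent modulo the remote rows.

Delete from $\Z/mr\Z$ every maximal run of at least $3m$ consecutive indices outside $\Sigma\cup\Theta$. What remains is a union of intervals $S_1,\dots,S_t$, none of which meets both $\Sigma$ and $\Theta$. Lift their first elements to integers $i_1<\dots<i_t<i_{t+1}:=i_1+mr$. Then
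\begin{equation}
\label{gaps}
i_{\nu+1}-i_\nu\ge|S_\nu|+3m.
\end{equation}
Take indeterminates $\xi_1,\dots,\xi_t$. In all rows, replace $\alpha_i$ by $\xi_\nu^{q^{i-i_\nu}}$ for $i\in S_\nu$. Each entry becomes $0$ or a monomial of degree less than $q^{|S_\nu|}$ in each $\xi_\nu$.

Suppose the required independence holds for these generic rows, and let $\rho$ be the rank of the generic remote rows. Then there is a nonzero minor $\Delta$ of size $\rho+q^{|W|}\le Q$. Its degree in $\xi_\nu$ is less than $q^{|S_\nu|+m}$. By (\ref{gaps}), the substitution $\xi_\nu=X^{q^{i_\nu-i_1}}$ keeps the monomials of $\Delta$ distinct, and it gives a nonzero polynomial of degree less than $q^{mr-2m}=Q^{r-2}$. Setting $X=\alpha_{i_1}$ recovers the original rows, and the rank of the remote ones stays at most $\rho$. So $\alpha$ is good unless $\alpha_{i_1}$ is a root of this polynomial. It remains to prove the independence for the generic rows.

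\noindent\emph{Step 2. Case (i).}

By (\ref{numer}) there are at most $mrq^{m-L}<q^{|O|}$ remote rows. So they all vanish on some nonzero $P\in\PP(O)$ whose coefficients involve only the indeterminates attached to $\Theta$. The single row of $\Sigma$ sends the monomials of $\PP(O)$ to distinct monomials in the other indeterminates. Hence it does not vanish on $P$.

\noindent\emph{Step 3.1. Case (ii): a dependence yields a functional defined over $\F_Q$.}

Here the intervals are $\Theta$ and $\Sigma$. Call their indeterminates $\xi$ and $\eta$, and work over $\F_Q(\xi,\eta)$. Let the integer $\theta$ represent the first element of $\Theta$. Assign the value $\xi^{q^{i-\theta}}$ to every integer $i\ge\theta$. This defines rows for every interval of $\ell$ such integers. Let $U_s$ be the span of the rows of the intervals starting at $\theta,\dots,\theta+ms-1$. Let $Z$ be the span of the rows of $\Sigma$, and set $V_s:=U_s\cap Z$. The rows of $\Sigma$ are linearly independent, and $U_r$ contains the remote rows. So it suffices to show $V_r=0$.

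We have $Z=\PP(W)^*\otimes\epsilon(\eta)$, where the coordinates of $\epsilon(\eta)\in\PP(O\setminus W)^*$ are $N:=q^{|O\setminus W|}$ distinct powers of $\eta$. For independent indeterminates $\eta_1,\dots,\eta_N$, the vectors $\epsilon(\eta_j)$ are linearly independent. So the corresponding $N$ copies of $Z$ form a direct sum. After extension of scalars each of them meets $U_s$ in dimension $\dim V_s$, because $U_s$ does not involve $\eta$. Since $N\ge q^{m-w-25}$, the choice of $L$ gives
$$
\dim V_{2r}\le\frac{\dim U_{2r}}{N}\le 2mr\,q^{2w+25-m}<r .
$$
The $V_s$ increase with $s$. Hence $V_s=V_{s+1}$ for some $s$ with $r\le s<2r$.

Let $\sigma$ be the endomorphism of $\F_Q(\xi,\eta)$ that fixes $\F_Q(\eta)$ and sends $\xi$ to $\xi^Q$. Apply it to the coordinates of vectors. It fixes the rows of $\Sigma$ and shifts the intervals above by $m$. So $\sigma(V_s)\subset V_{s+1}=V_s$. It follows that $\sigma$ fixes the reduced echelon basis of $V_s$. The fixed field of $\sigma$ is $\F_Q(\eta)$, so $V_s$ is defined over this field.

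Assume $V_r\ne0$. Then $V_s$ contains a nonzero vector $\sum_j\eta^jv_j$ with all $v_j$ defined over $\F_Q$. Since $U_s$ is defined over $\F_Q(\xi)$, it contains each $v_j$.

\noindent\emph{Step 3.2. Case (ii): no nonzero element of $U_s$ is defined over $\F_Q$.}

Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\F_Q)$, and write $a_k:=a^{q^k}$, and so on. Then $g$ acts on $\PP(O)$ by
$$
P\longmapsto \prod_{k\in O}(c_kz_k+d_k)^{q-1}\cdot P\Big(\Big(\frac{a_kz_k+b_k}{c_kz_k+d_k}\Big)_{k\in O}\Big).
$$
For $O=\Z/m\Z$, the substitution $z_k=z^{q^k}$, $0\le k<m$, identifies this module with $\mathrm{Sym}^{Q-1}(\F_Q^2)$. That is the Steinberg module of $\mathrm{SL}_2(\F_Q)$, which is irreducible \cite{BN}. For any $O$ the module $\PP(O)$ is a tensor factor of it, so $\PP(O)$ and its dual are irreducible over $\F_Q$.

The transpose of $g$ carries $U_s$ to the space obtained from $U_s$ by replacing $\xi$ with $(a_\theta\xi+b_\theta)/(c_\theta\xi+d_\theta)$. This replacement is a field automorphism over $\F_Q$, so the two spaces have the same $\F_Q$-rational vectors. These vectors therefore form a submodule of the dual of $\PP(O)$. It is proper, because $\dim U_s\le2mrq^w<q^{m-25}$ by (\ref{numer}) and the choice of $L$. So it is zero. By Step 3.1, $V_r=0$.
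\end{proof}

\begin{lemma}
\label{lemfar}
Let $\{a,b\}$ be a pair of spread greater than $L$. For all but $Q^{r-2}$ elements $\alpha$, the product $u_au_b$ is not in the span of the products $u_{a'}u_{b'}$ with $\{a',b'\}\ne\{a,b\}$.
\end{lemma}

\begin{proof}
\emph{Step 1. Products as points.}

Let $\{a,b\}$ be any pair of positive spread, and let $0<l<m$ be such that $b\equiv a+l\pmod m$. The residues of the arcs $J_1:=[a,a+l)$ and $J_2:=[b,b+m-l)$ partition $\Z/m\Z$. So $X(J_1)\cap X(J_2)$ is a single point $z$, and
\begin{equation}
\label{twobreak}
\phi_z=\frac{u_a}{u_{a+l}}\cdot\frac{u_b}{u_{b+m-l}}=\big(1+(\alpha_a-\alpha_{b+m-l})u_a\big)\big(1+(\alpha_b-\alpha_{a+l})u_b\big).
\end{equation}
The coefficient of $u_au_b$ is nonzero unless $J_1\cup J_2$ is an arc. In that case call the pair \emph{degenerate}, and name its elements so that $b=a+l$. Then
\begin{equation}
\label{deriv}
\partial\phi_z/\partial z_b=\phi_z\,u_b=u_b+(\alpha_a-\alpha_{a+m})u_au_b,
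\end{equation}
and here the coefficient of $u_au_b$ is nonzero.

\noindent\emph{Step 2. A test polynomial.}

Now let $\{a,b\}$ be the given pair, so that $|J_1|,|J_2|\ge L+1$. Set $\Sigma:=J_1\cup J_2$. Let $H_0$ consist of the indices outside $\Sigma$ that are adjacent to $\Sigma$, together with $b$ if the pair is degenerate. It has at most four elements, with distinct residues.

Cut each of the integer intervals $[a-4m,a+5m)$ and $[b-4m,b+5m)$ into blocks of length $\lfloor L/2\rfloor$. Discard the incomplete blocks and those that meet $\Sigma$ modulo $mr$. By (\ref{numer}) at most $108$ blocks remain, each longer than $112$. So we can enlarge $H_0$ to a set $H$ with distinct residues by adding one index from each block. An arc of length $L$ that is disjoint from $\Sigma$ and not contained in $\Theta$ contains a block, so it meets $H$.

Remove from $\Z/m\Z$ the residues of $H$ and one more element, and call the rest $O$. These choices do not depend on $\alpha$. By Lemma \ref{lemgood}.(i) we may assume $\alpha$ is good for $(\Sigma,O,L)$. So there is $P_O\in\PP(O)$ with $P_O(z)\ne0$ that vanishes on $X(J)$ for all remote $J$. Set
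$$
P:=P_O\cdot\prod_{h\in H}(z_h-\alpha_h).
$$
Then $\lambda_P(1)=0$, and we claim:
\begin{enumerate}
\item[$(*)$] $P$ vanishes on $X(J)$ for every arc $J$ of length at least $L$ that is contained in neither $J_1$ nor $J_2$.
\end{enumerate}
Indeed, if $J$ meets $\Sigma$ then it meets $H_0$. Otherwise a subarc of length $L$ is remote or meets $H$.

\noindent\emph{Step 3. The values of $\lambda_P$.}

Apply $(*)$ and Lemma \ref{lemarc} to the arcs of length $m-1$. We find that $\lambda_P$ kills every $u_i$ and every $u_i^2$. By partial fractions it kills all products of spread $0$. If $\{a,b\}$ is nondegenerate then $P(z)\ne0$. If it is degenerate then $(\partial P/\partial z_b)(z)\ne0$. So $\lambda_P(u_au_b)\ne0$ by (\ref{twobreak}) or (\ref{deriv}).

Let $\{a',b'\}$ be a pair of positive spread, with arcs $J_1'$ and $J_2'$, such that $\lambda_P(u_{a'}u_{b'})\neq0$. We must show that it is $\{a,b\}$.

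\noindent\emph{Case 1. $\{a',b'\}$ is nondegenerate.}

By (\ref{twobreak}), $P$ vanishes on neither $X(J_1')$ nor $X(J_2')$. The longer of the two arcs has length at least $L$, so by $(*)$ it lies in $J_1$ or $J_2$. Then the shorter one has length at least $L$ too, and it also lies in $J_1$ or $J_2$. Their lengths add up to $m$. Hence $\{J_1',J_2'\}=\{J_1,J_2\}$.

\noindent\emph{Case 2. $\{a',b'\}$ is degenerate.}

Set $J_2'':=J_2'\setminus\{b'\}$. The variable $z_{b'}$ is free on $X(J_1')$ and on $X(J_2'')$. So by (\ref{deriv}), $P$ vanishes on neither. The two lengths add up to $m-1$. As in Case 1, both arcs have length at least $L$ and each lies in $J_1$ or $J_2$. They cannot lie in the same one. So $\Sigma$ is obtained by extending one of them by a single index, which has the residue of $b'$ and hence is $b'$. Therefore $\Sigma=[a',a'+m)$, the pair $\{a,b\}$ is degenerate, and $a'=a$. Since $b\in H$, neither $J_1'$ nor $J_2''$ contains $b$. Hence $b'=b$.
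\end{proof}

\begin{lemma}
\label{lemnear}
For all but $mr(L+2)Q^{r-2}$ elements $\alpha$, the functions
\begin{equation}
\label{basis}
u_i^k\qquad(i\in\Z/mr\Z,\quad 1\le k\le q^{L+1},\quad q\nmid k)
\end{equation}
are linearly independent over $K$.
\end{lemma}

\begin{proof}
For $0\le w\le L+1$, let $I_w$ be the set of integers $k$ with $q^{w-1}<k\le q^w$ and $q\nmid k$. Then $|I_0|=1$, $|I_1|=q-2$, and $|I_w|=(q-1)^2q^{w-2}$ for $w\ge2$.

Fix an index $i$ and a $w$ with $I_w$ nonempty. We claim that, for all but $Q^{r-2}$ elements $\alpha$, there are functionals that take arbitrary values on the $u_i^k$ with $k\in I_w$ and kill all the other functions (\ref{basis}) with exponent at most $q^w$. The lemma follows by applying the claim to a term of largest exponent in a relation.

Set $a:=i+w$, $b:=i+m$ and $\Sigma:=[a,b)$. For $-5\le s\le5$ mark the two integers
$$
a+sm+(s+6)\qquad\text{and}\qquad b-1+sm-(s+6).
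$$
They lie in $\Sigma+sm$. All marks have distinct residues, different from those of $a-1$, $b$ and $a+12$. Consecutive marks differ by at most $\max\{m-w,\,w+22\}=m-w$. Let $H$ be the set of indices given by the marks with $r\nmid s$; it is disjoint from $\Sigma$.

Let $J\ne\Sigma$ be an arc of length $m-w$. If $J$ meets $\Sigma$, it contains $a-1$ or $b$. If $J$ is disjoint from $\Sigma$ and not contained in $\Theta$, it lifts to an interval in $[a-4m,b+4m)$. That interval contains a mark, so $J$ meets $H$.

Remove from $\Z/m\Z$ the residues of $H$, $a-1$, $b$ and $a+12$, and call the rest $O$. By Lemma \ref{lemgood}.(ii) we may assume $\alpha$ is good for $(\Sigma,O,m-w)$. Consider the span of the polynomials
$$
P=P_0\cdot P_O\cdot\prod_{h\in H}(z_h-\alpha_h).
$$
Here $P_O\in\PP(O)$ vanishes on $X(J)$ for all remote $J$. The polynomial $P_0$ involves only $z_{a-1}$ and $z_b$, has degree less than $q$ in each variable, and is divisible by $(z_{a-1}-\alpha_{a-1})(z_b-\alpha_b)$. These two variables coincide if $w=1$.

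Every such $P$ has $\lambda_P(1)=0$ and vanishes on $X(J)$ for all arcs $J\ne\Sigma$ of length $m-w$. By Lemma \ref{lemarc}, $\lambda_P$ kills $u_j^k$ for $j\ne i$ and $k\le q^w$. It also kills $u_i^k$ for $k\le q^w$ outside $I_w$, since this function is $u_{i+1}^{k/q}$ if $q\,|\,k$, and $u_{i-1}^{qk}$ if $k\le q^{w-1}$.

The free variables on $X(\Sigma)$ are $z_b,\dots,z_{b+w-1}$, and the last of them is $z_{a-1}$. The factors indexed by $H$ are nonzero constants on $X(\Sigma)$. Since $\alpha$ is good, the restrictions of the $P$ to $X(\Sigma)$ span a space of dimension $1$, $q-2$ or $(q-1)^2q^{w-2}$, according as $w=0$, $w=1$ or $w\ge2$. This dimension is $|I_w|$. By Lemma \ref{lemarc}, the vectors $(\lambda_P(u_i^k))_{k\in I_w}$ span a space of the same dimension. This proves the claim.
\end{proof}

Let $T_l$ be the span of the products $u_au_b$ of spread at most $l$.

\begin{lemma}
\label{lemorder}
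Among the $\alpha$ for which the functions (\ref{basis}) are independent, all but $4rQ^{r-1}$ satisfy:
\begin{enumerate}
\item[(i)] $\dim T_1\ge mrq$ if $r\ge q-1$, and $\dim T_1\ge m(2r-1)+mr^2$ if $r<q-1$;
\item[(ii)] $\dim (T_l/T_{l-1})\ge mr\min\{r,\,(q-1)^2q^{l-2}\}$ for $2\le l\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $k$ the \emph{order} of the function $u_i^k$ in (\ref{basis}). If $q\,|\,k$, then $u_i^k$ is one of the functions (\ref{basis}) of order at most $k/q$. The products of spread $l$ are the $u_au_b^{q^l}$ with $a\equiv b\pmod m$. For $a=b$ this is $u_b^{q^l+1}$. For $a\ne b$ set $\gamma_a:=\alpha_a-\alpha_b$. Partial fractions give
\begin{equation}
\label{partial}
\gamma_a^{q^l+1}\,u_au_b^{q^l}=\gamma_au_a-\sum_{k=1}^{q^l}\gamma_a^k\,u_b^k .
\end{equation}
For fixed $b$, the $r-1$ numbers $\gamma_a$ are distinct and nonzero. We see that $T_l$ involves only orders up to $q^l+1$.

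The space $T_0$ is spanned by the $u_b^2$ and the $u_a-u_b$ with $a\equiv b\pmod m$. So by (\ref{partial}), $T_1$ contains the sums $\sum_{k=3}^q\gamma_a^ku_b^k$. If $r\ge q-1$, a Vandermonde determinant shows that $T_1$ contains $u_b^k$ for all $b$ and $2\le k\le q+1$. These are $mrq$ independent functions. If $r<q-1$, then $T_0$ has dimension $m(2r-1)$. Modulo the orders $1$ and $2$, each $b$ gives $r$ independent elements of $T_1$: look at the orders $3,\dots,r+1$ and $q+1$. This proves (i).

Let $l\ge2$ and work modulo the orders up to $q^{l-1}+1$. Different $b$ then involve disjoint sets of functions (\ref{basis}). Each $b$ contributes $u_b^{q^l+1}$ and the row space of the matrix $(\gamma_a^k)$, where $q^{l-1}+1<k<q^l$ and $q\nmid k$. This matrix has $r-1$ rows and $(q-1)^2q^{l-2}-1$ columns. So (ii) holds if it has maximal rank, say $s$. We may assume $s\ge1$.

Let $j_1<\dots<j_s$ be the first $s$ positive integers not divisible by $q$. Take the rows $a=b+m,\dots,b+sm$ and the columns $k=q^l-j_\nu$. Up to nonzero factors, this minor is $\Delta_s(\alpha)^{q^b}$, where
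$$
\Delta_s(X):=\det\big((X^{Q^i}-X)^{j_s-j_\nu}\big)_{1\le i,\nu\le s}.
$$
Since $j_s\le2s<Q$, the $s!$ terms of this determinant have distinct degrees, all less than $2sQ^s$. So $\Delta_s\ne0$, and $\Delta_1,\dots,\Delta_{r-1}$ have at most $4rQ^{r-1}$ roots in all.
\end{proof}

\begin{thm}
\label{thmgop}
Let $q$ be a prime power and let $3\le r\le q^{m/2-400}m^{-3/2}$. For all but a fraction $9r/q^m$ of the monic irreducible polynomials $\Gamma\in\F_{q^m}[X]$ of degree $r$, the dual $C$ of the Goppa code with polynomial $\Gamma$ and support $\F_{q^m}$ satisfies
$$
\dim C^2=D_G .
$$
\end{thm}

\begin{proof}
Apply Lemma \ref{lemfar} to all pairs of spread greater than $L$, and apply Lemmas \ref{lemnear} and \ref{lemorder}. By (\ref{numer}) we have $\binom{mr}{2}+mr(L+2)\le(mr)^2<Q$. So at most $(4r+1)Q^{r-1}$ elements $\alpha$ are excluded. There are at least $Q^r/2$ elements of degree $r$ over $\F_Q$. Hence all but a fraction $(8r+2)/Q\le 9r/Q$ of the $\Gamma$ have a root that is not excluded. Take such a root.

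There are $r^2\big(\binom m2-mL\big)$ pairs of spread greater than $L$. Their products are independent modulo $T_L$ by Lemma \ref{lemfar}. So Lemma \ref{lemorder} gives
$$
\dim C^2\ge\dim T_1+mr\sum_{l=2}^L\min\{r,\,(q-1)^2q^{l-2}\}+r^2\Big(\binom m2-mL\Big).
$$
If $r<q-1$, every minimum equals $r$, and we get
$$
\dim C^2\ge m(2r-1)+r^2\binom m2=D_G.
$$
If $r\ge q-1$, the minimum is $(q-1)^2q^{l-2}$ for $l\le e_G$ and $r$ for $l>e_G$. Since $e_G\le L$ by (\ref{numer}), we get
$$
\dim C^2\ge mr\big((q-1)q^{e_G-1}+1\big)+r^2\Big(\binom m2-me_G\Big)=D_G.
$$
The inequality $\dim C^2\le D_G$ is the theorem of Mora and Tillich \cite{MT}.
\end{proof}

\begin{rem}
For $q=2$ the polynomials $\Delta_s$ are not needed. The exponents in the matrix $(\gamma_a^k)$ are then consecutive odd numbers, so up to row factors it is a Vandermonde matrix in the distinct numbers $\gamma_a^2$. For binary Goppa codes the exceptional fraction is therefore at most $2^{1-m}$.
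\end{rem}

\end{document}
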